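\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\numberwithin{equation}{section}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Y}{\mathcal{Y}}

\title{Hereditary classes, Erd\H{o}s--Gallai differences,\\ and a strong form of Rao's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that degree sequences are better-quasi-ordered by Rao's containment order, and that they remain well-quasi-ordered when their vertices carry labels from an arbitrary well-quasi-order. Both statements strengthen Rao's conjecture, which was proved by Chudnovsky and Seymour. Our proof is short and does not use their theorem.

The proof shows that every hereditary class of graphs with a degree sequence characterization is described by finitely many forbidden patterns in the Erd\H{o}s--Gallai differences and related terms. Every such class can therefore be recognized from degree sequences in linear time. We also give an algorithm that decides, in time linear in the length of a degree sequence, whether some realization induces a given graph.
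\end{abstract}

\section{Introduction}\label{sec: one}

Some classes of graphs, such as the threshold graphs and the split graphs, can be recognized from vertex degrees alone. Call a class \emph{degree-determined} if together with a graph $G$ it contains every graph having the degree sequence of $G$. Many degree-determined classes are also hereditary. Besides the threshold graphs~\cite{HIS} and split graphs~\cite{HS}, examples include the pseudo-split graphs~\cite{MP}, matrogenic graphs~\cite{Tysh}, hereditary unigraphs~\cite{Barrus}, and the hereditary closure of the unigraphs~\cite{BTW}. A general study of such classes appears in~\cite{BKH}.

Each of these examples has required a structural analysis of its own, yet the resulting characterizations resemble one another. Barrus~\cite{Barrus} drew attention to the role of the Erd\H{o}s--Gallai inequalities in several of them. He characterized the hereditary unigraphs in terms of the inequalities that hold with equality, and he showed that they can be recognized in linear time. It is natural to ask whether every hereditary degree-determined class has a description of this kind.

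The setting for this question is due to Rao~\cite{Rao}. Given a hereditary class $\C$, a graphic sequence is \emph{forcibly $\C$} if all of its realizations belong to $\C$. Write $d\leq d'$ if some realization of $d$ is an induced subgraph of some realization of $d'$. The forcibly $\C$ sequences are closed downward in this order. Rao conjectured the following.

\begin{thm}[Chudnovsky and Seymour~\cite{CS}]\label{thm: CS}
In every infinite list $d^1,d^2,\dots$ of graphic sequences there are $i<j$ with $d^i\leq d^j$.
\end{thm}

Hence the forcibly $\C$ sequences have finitely many minimal obstructions. Trying every placement of every obstruction gives a polynomial-time recognition algorithm whose exponent depends on $\C$.

We strengthen Theorem~\ref{thm: CS} in three directions.
\begin{enumerate}
\item The theorem holds when vertices carry labels from any well-quasi-order and the embedding must respect them (Theorem~\ref{thm: labelled}).
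\item Rao's order is a better-quasi-order (also Theorem~\ref{thm: labelled}). In particular, among infinitely many hereditary degree-determined classes, one contains another (Corollary~\ref{cor: classes}). By an example of Rado~\cite{Rado}, conclusions of this kind do not follow from well-quasi-ordering alone.
\item For every hereditary class $\C$, the forcibly $\C$ sequences are characterized by finitely many forbidden numerical patterns. They are recognized by a finite automaton reading the Erd\H{o}s--Gallai differences and related terms, and hence in linear time (Theorem~\ref{thm: patterns}).
\end{enumerate}
The third statement answers the question above. When $\C$ is given by finitely many forbidden induced subgraphs, a linear-time algorithm can be computed from their list (Theorem~\ref{thm: effective}).

Short proofs of Theorem~\ref{thm: CS} for sequences with bounded terms were given by Altomare~\cite{Altomare} and Sivaraman~\cite{Siv1}. Sivaraman~\cite{Siv2} proved the labelled version when all but a bounded number of terms are bounded; to our knowledge the general labelled version was not known. Barrus~\cite{BarrusDiff} showed that the last and the largest of the principal Erd\H{o}s--Gallai differences are monotone in Rao's order. Our main step, Theorem~\ref{thm: extension}, goes the other way. It gives a \emph{sufficient} numerical condition for $d\leq d'$, and this condition is simple enough to be supplied by Kruskal's tree theorem.

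Section~\ref{sec: two} defines patterns, and Section~\ref{sec: three} shows that they yield induced subgraphs. Section~\ref{sec: four} proves the quasi-ordering results, and Section~\ref{sec: five} applies them to hereditary classes.

Graphs are finite and simple. We write $[k]=\{1,\dots,k\}$, and intervals consist of integers. A graphic sequence $d=(d_1,\dots,d_n)$ is nonincreasing, and a \emph{realization} of it is a graph on $[n]$ in which $i$ has degree $d_i$. We write $z^+=\max\{z,0\}$, $z^-=\max\{-z,0\}$, and $a(S)=\sum_{x\in S}a_x$. Quantities belonging to a second sequence $d'$ carry primes.

\section{Erd\H{o}s--Gallai differences and patterns}\label{sec: two}

In this section we introduce the terms from which patterns are built, along with a test for extending a graph to a realization.

Let $d$ be graphic, and let $p$ be the largest $i$ with $d_i\geq i$, or $0$ if there is none. The vertices $1,\dots,p$ are \emph{upper} and have degree at least $p$. The others are \emph{lower} and have degree at most $p$. We call $0,1,\dots,p$ the \emph{positions} of $d$, and we picture the upper vertex $k$ as lying between positions $k-1$ and $k$. The \emph{Erd\H{o}s--Gallai difference} at position $k$ is
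\[\Delta_k=k(k-1)+\sum_{i>k}\min\{k,d_i\}-\sum_{i\leq k}d_i,\]
which is nonnegative~\cite{EG}. Let $\delta_k$ be the number of lower vertices of degree $k$. Put $e_0=\gamma_0=0$, and for $k\in[p]$ put
\[e_k=\Delta_k-\Delta_{k-1},\qquad
\gamma_k=\begin{cases}d_k-d_{k+1}&\text{if }k<p,\\ d_p-p&\text{if }k=p.\end{cases}\]

The \emph{skeleton} of $d$ is the threshold graph $W$ in which the upper vertices form a clique and each lower vertex $v$ has neighborhood $[d_v]$. The degrees in $W$ of the first $k$ upper vertices sum to $k(k-1)+\sum_{i>k}\min\{k,d_i\}$. Hence
\begin{equation}\label{eq: excess}
e_k=d_W(k)-d_k=p-1+(\delta_k+\dots+\delta_p)-d_k\qquad(k\in[p]).
\end{equation}

For $\xi\in\{-1,0,1\}^n$ define
\[D_d(\xi)=\sum_{u<v}(\xi_u+\xi_v)^+-\sum_v d_v\xi_v.\]
Let the \emph{cost} of a pair $uv$ be $(\xi_u+\xi_v)^-$ if $uv\in E(W)$, and $(\xi_u+\xi_v)^+$ otherwise. Since $z^+-z=z^-$, equation~\eqref{eq: excess} gives
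\begin{equation}\label{eq: cost}
D_d(\xi)=\sum_{k\in[p]}e_k\xi_k+\sum_{u<v}\operatorname{cost}(uv).
\end{equation}

\begin{thm}[Fulkerson, Hoffman, and McAndrew~\cite{FHM}]\label{thm: FHM}
Let $K$ be a graph in which every two vertex-disjoint odd cycles are joined by an edge, and let $(t_v)_{v\in V(K)}$ be nonnegative integers with even sum. Then $K$ has a spanning subgraph with degrees $t_v$ if and only if
\[\sum_v t_v\xi_v\leq\sum_{uv\in E(K)}(\xi_u+\xi_v)^+\quad\text{for all }\xi\in\{-1,0,1\}^{V(K)}.\]
\end{thm}

This yields a test for containment on a prescribed vertex set, a problem also treated in~\cite{CS}.

\begin{lem}\label{lem: criterion}
Let $d'$ be graphic, and let $H$ be a graph with degrees $(d_v)_{v\in X}$ on a set $X\subseteq[n']$. Some realization of $d'$ induces $H$ on $X$ if and only if $D_d(\xi|_X)\leq D_{d'}(\xi)$ for all $\xi\in\{-1,0,1\}^{n'}$.
\end{lem}
\begin{proof}
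Let $K$ consist of the pairs not contained in $X$. Each cycle of $K$ has a vertex outside $X$, which is adjacent to all other vertices, so Theorem~\ref{thm: FHM} applies. Put $t_v=d'_v-d_v$ on $X$ and $t_v=d'_v$ elsewhere. These have even sum, and the inequalities of the lemma are those of the theorem. They include $t_v\geq0$, on taking $\xi$ to be $-1$ at $v$ and $0$ elsewhere.
\end{proof}

\begin{defn}\label{defn: pattern}
Let $d$ and $d'$ be graphic, and let $0=\sigma(0)<\dots<\sigma(p)=p'$. For $k\in[p]$ put
\[f(k)=\begin{cases}\sigma(k)&\text{if }e_k\geq0,\\ \sigma(k-1)+1&\text{if }e_k<0,\end{cases}\]
and put $f(0)=0$ and $f(p+1)=p'+1$. The intervals $I_k=[f(k),f(k+1))$ partition the positions of $d'$, and $\sigma(k)\in I_k$. We say that $d$ is a \emph{pattern} of $d'$, by way of $\sigma$, if the following hold for $0\leq k\leq p$:
\begin{enumerate}
\item[\textup{(P1)}] either $\Delta'_y\geq6\Delta_k^3$ for all $y\in I_k$, or $\Delta'_y\geq\Delta_k$ for all $y\in I_k$ with equality at $y=\sigma(k)$;
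\item[\textup{(P2)}] $\gamma'_{\sigma(k)}\geq\gamma_k$ and $\delta'_{\sigma(k)}\geq\delta_k$;
\item[\textup{(P3)}] $e'_{f(k)}\geq e_k$ if $e_k\geq0$, and $e'_{f(k)}\leq e_k$ if $e_k\leq0$.
\end{enumerate}
\end{defn}

Thus each difference is either preserved exactly or greatly increased. Some such gap is needed. The sequence of $2K_2$ has $p=1$, $\Delta_1=e_1=2$, $\gamma_1=0$, and $\delta_1=3$. The sequence with $n$ terms equal to $n-3$ has the same values at its last position, except that its difference there is $2(n-3)$. Its realizations are the complements of $2$-regular graphs, so one of them induces $2K_2$ when $n=4$ or $n\geq7$, and none does when $n$ is $5$ or $6$.

\section{From patterns to induced subgraphs}\label{sec: three}

This section is devoted to the following result.

\begin{thm}\label{thm: extension}
Let $d$ be a pattern of $d'$ by way of $\sigma$. Let $\varphi:[n]\to[n']$ be any injection that sends each upper vertex $k$ to $f(k)$ and each lower vertex of degree $k$ to a lower vertex of degree $\sigma(k)$. Then $\varphi$ embeds each realization of $d$ as an induced subgraph of some realization of $d'$.
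\end{thm}

Such an injection exists by (P2). If $p=0$, then $p'=0$ and both sequences are zero, so assume $p\geq1$. Call the vertices in the image $X$ of $\varphi$ \emph{old} and the others \emph{new}, and let $R$ be the set of new lower vertices. The \emph{$k$th cell} is the set $(\sigma(k-1),\sigma(k)]$ of upper vertices; its only old vertex is $f(k)$.

For a position $y\in I_k$ put $g_y=\Delta'_y-\Delta_k$. For a vertex $x$ in the $k$th cell put
\begin{align*}
r_x&=g_x-g_{x-1},& N_x&=|\{v\in R:d'_v\geq x\}|,\\
b_x&=(d'_x-p')-(d_k-p),& a_x&=\begin{cases}b_x&\text{if $x$ is old},\\ b_x-e_k&\text{if $x$ is new}.\end{cases}
\end{align*}
Note that $r_x=e'_x-e_k$ if $x$ is old, and $r_x=e'_x$ if $x$ is new.

\begin{obs}\label{obs: facts}
The following hold.
\begin{enumerate}
\item[\textup{(a)}] Each $g_y$ is nonnegative. If $g_{\sigma(k)}>0$, then $g_y\geq5\Delta_k^3$ for all $y\in I_k$.
\item[\textup{(b)}] If $r_{f(k)}>0$ then $e_k>0$, and if $r_{f(k)}<0$ then $e_k<0$. The vertex $f(k)$ is last in its cell if $e_k>0$, and first if $e_k<0$.
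\item[\textup{(c)}] Both $N_x$ and $b_x$ are nonincreasing in $x$, and $r_x=N_x-a_x$.
\item[\textup{(d)}] Both $N_x$ and $b_x$ are nonnegative, and $g_0=0$.
\end{enumerate}
\end{obs}
\begin{proof}
Part (a) follows from (P1), and (b) from (P3) and the definition of $f$. Within a cell $b_x$ is nonincreasing. From the $k$th cell to the next it falls by $\gamma'_{\sigma(k)}-\gamma_k\geq0$, and its last value is $\gamma'_{p'}-\gamma_p\geq0$. If $x$ is in the $k$th cell, then exactly $\delta_k+\dots+\delta_p$ old lower vertices have degree at least $x$ in $d'$. Hence \eqref{eq: excess} gives $e'_x-e_k=N_x-b_x$, and so $r_x=N_x-a_x$. The remaining claims are immediate.
\end{proof}

The next lemma says that once $g$ is large, it cannot become small without the help of many new vertices.

\begin{lem}\label{lem: descent}
Let $y\leq z$ be positions with $y\in I_i$ and $z\in I_j$, where $e_i>0$, and let $m=\max\{\Delta_i,\dots,\Delta_j\}$. Suppose that
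\begin{enumerate}
\item[\textup{(i)}] $g_{\sigma(k)}>0$ for $i\leq k\leq j$;
\item[\textup{(ii)}] at most $m$ vertices in $(y,z]$ are new;
\item[\textup{(iii)}] $b_x\leq N_z+m$ for all $x\in(y,z]$.
\end{enumerate}
Then $g_z\geq2m^3$.
\end{lem}
\begin{proof}
We have $m\geq e_i\geq1$. By (i) and Observation~\ref{obs: facts}(a), $g$ is at least $5m^3$ somewhere in $[y,z]$. It suffices to show that $\sum_{x\in(y,z]}r_x^-\leq3m^3$.

By (iii), $N_x-b_x\geq-m$ on $(y,z]$. A new vertex $x$ in this interval lies in the $k$th cell for some $k\in[i,j+1]$. Either $k=i$ and $e_k>0$, or $e_k\geq-\Delta_{k-1}\geq-m$. Thus $r_x\geq-2m$, and the new vertices contribute at most $2m^2$.

The old vertices in $(y,z]$ are $f(i+1),\dots,f(j)$, and each contributes at most $m$. Group the indices $k\in(i,j]$ with $r_{f(k)}<0$ into maximal runs of consecutive integers. Along a run $\Delta_k$ strictly decreases, so each run has length at most $m$. If $k$ begins a run, then $r_{f(k-1)}\geq0$; when $k=i+1$ this holds because $e_i>0$. Therefore
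\[N_{f(k)}<b_{f(k)}\leq b_{f(k-1)}\leq N_{f(k-1)}.\]
It follows that the values $N_{f(k)}$ at the beginnings of runs are distinct, and by (iii) they lie in $[N_z,N_z+m)$. There are thus at most $m$ runs, and the old vertices contribute at most $m^3$.
\end{proof}

Call $S\subseteq[p']$ \emph{sorted} if it is the union of an initial segment of the old upper vertices and an initial segment of the new upper vertices. For any $S\subseteq[p']$, with $k=|S|$, put
\[\Theta(S)=g_k+a([k])-a(S).\]
The increments of $g_k+a([k])$ are the nonincreasing numbers $N_k$. Hence $\Theta$ is submodular.

\begin{lem}\label{lem: sorted}
If $S$ is sorted, then $\Theta(S)\geq0$.
\end{lem}
\begin{proof}
Suppose not. Since $\Theta([k])=g_k\geq0$, a counterexample $S$ has $w<u$, where $w=\min([p']\setminus S)$ and $u=\max S$. Choose $S$ with $u-w$ least. As $S$ is sorted, one of $w,u$ is old and the other is new.

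We may assume that $w$ is new. To see this, reverse the order of the positions and of the upper vertices in both sequences, keep the values of $\Delta$ and $g$, negate those of $e,r,N,b,a$, and replace $S$ by its complement. This preserves $\Theta$ and sortedness, and it exchanges the roles of $w$ and $u$. It also preserves the identities $e_k=\Delta_k-\Delta_{k-1}$ and $r_x=g_x-g_{x-1}$, the formula for $a$ in terms of $b$ and $e$, and Observation~\ref{obs: facts}(a)--(c). These and $\Delta_k\geq0$ are the only properties used in Lemma~\ref{lem: descent} and in the rest of this proof.

Thus $S$ consists of $[w-1]$ and the old vertices in $(w,u]$. Let $k=|S|$, so that $w\leq k<u$. By minimality, $\Theta$ is nonnegative on $S\cup\{w\}$ and $S\setminus\{u\}$. Comparing these values with $\Theta(S)$ gives
\begin{equation}\label{eq: local}
a_w<N_{k+1}\leq N_k<a_u.
\end{equation}
If $w\leq y<u$, then $\Theta$ is also nonnegative on $S\cap[y]$ and $S\cup[y]$. Submodularity gives $\Theta(S)+g_y\geq0$, so
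\begin{equation}\label{eq: positive}
g_y>0\qquad(w\leq y<u).
\end{equation}

Let $w$ lie in the $i$th cell. Since $a_w=b_w-e_i$ and $a_u=b_u\leq b_w$, we obtain from \eqref{eq: local} that $e_i>0$ and $b_w<N_k+e_i$.

Let $k\in I_j$. Then $S\setminus[k]=\{f(j+1),\dots,f(j+s)\}$ for some $s\geq1$. Each vertex $x$ of this set has $r_x=N_x-b_x\leq N_k-b_u<0$. Hence $e_{j+1},\dots,e_{j+s}$ are negative, and $s\leq\Delta_j$. Since $w<f(j+1)$ and $e_i>0$, we also have $i\leq j$. The set $[k]\setminus S$ has $s$ elements as well, and it consists of the new vertices in $[w,k]$.

Let $m=\max\{\Delta_i,\dots,\Delta_j\}$, so that $s\leq m$ and $e_i\leq m$. We apply Lemma~\ref{lem: descent} with $y=f(i)=\sigma(i)$ and $z=k$. Hypothesis (i) follows from \eqref{eq: positive}, because $w\leq\sigma(i)\leq\sigma(j)<u$. Hypotheses (ii) and (iii) follow from $s\leq m$ and $b_w<N_k+m$. Thus $g_k\geq2m^3$.

Each $x\in[k]\setminus S$ lies in a cell with index $l\in[i,j+1]$, and $e_l\leq m$ for all such $l$. Hence $a_x\geq b_k-m$. Each $x\in S\setminus[k]$ has $a_x\leq b_k$. Therefore $\Theta(S)\geq g_k-sm\geq2m^3-m^2>0$, a contradiction.
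\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: extension}]
Identify the vertices of $d$ with $X$. By Lemma~\ref{lem: criterion} we must show that $\Psi(\xi)=D_{d'}(\xi)-D_d(\xi|_X)$ is nonnegative for all $\xi$. We divide the argument into four steps.

\medskip
\textsc{Step 1:} \emph{Sorting $\xi$.} The difference $d'_v-d_v$ equals $b_v+p'-p$ at an old upper vertex. At an old lower vertex with $d_v=k$ it equals $\sigma(k)-k$, which is nondecreasing in $k$ and at most $p'-p$. Thus $d'_v-d_v$ is nonincreasing along $X$, and $d'_v$ is nonincreasing along the new vertices. The sum over pairs in $\Psi$ is unchanged when we permute the entries of $\xi$ on $X$, or those off $X$. We may therefore assume that $\xi$ is nonincreasing along the old vertices and along the new vertices.

\medskip
\textsc{Step 2:} \emph{Bounding $\Psi$ in terms of $\Theta$.} Put $G=g_{p'}$. For $S\subseteq[p']$ and $T\subseteq R$ define
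\[\Theta(S,T)=r(S)+\sum_{v\in T}\bigl|[d'_v]\setminus S\bigr|+\sum_{v\in R\setminus T}\bigl|S\setminus[d'_v]\bigr|.\]
Since $\sum_{v\in R}|S\cap[d'_v]|=N(S)$ and $r=N-a$, we have
\begin{equation}\label{eq: two}
\begin{aligned}
\Theta(S,T)&=d'(T)+|S|\,|R\setminus T|-a(S)\\
&=G+a([p']\setminus S)+\sum_{v\in R\setminus T}(|S|-d'_v).
\end{aligned}
\end{equation}
The first line shows that $\Theta(S,T)$ is a submodular function of $S\cup T$, and that its minimum over $T$ is $N([\,|S|\,])-a(S)=\Theta(S)$. By Lemma~\ref{lem: sorted}, $\Theta(S,T)\geq0$ whenever $S$ is sorted.

Let $S_1\subseteq S_2$ be the sets of upper vertices with $\xi=1$ and with $\xi\geq0$, respectively. Both are sorted. Let $T_1\subseteq T_2$ be the sets of vertices of $R$ with $\xi=-1$ and with $\xi\leq0$.

Since $f(i)\leq\sigma(k)$ exactly when $i\leq k$, the skeleton of $d'$ induces the skeleton of $d$ on $X$. By \eqref{eq: cost}, $\Psi(\xi)$ is the sum of $\sum_xr_x\xi_x=r(S_1)+r(S_2)-G$ and the costs of all pairs not contained in $X$. Let $x$ be upper and $v\in R$. If $x\leq d'_v$, the cost of $xv$ is the number of $l\in\{1,2\}$ with $x\notin S_l$ and $v\in T_l$. Otherwise it is the number with $x\in S_l$ and $v\notin T_l$. As all costs are nonnegative,
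\begin{equation}\label{eq: levels}
\Psi(\xi)\geq\Theta(S_1,T_1)+\Theta(S_2,T_2)-G+\Gamma,
\end{equation}
where $\Gamma$ is the total cost of the pairs of new upper vertices and the pairs within $R$.

If $S_2$ contains every new upper vertex and $T_2=R$, then $\Theta(S_2,T_2)\geq G$ by \eqref{eq: two} and Observation~\ref{obs: facts}(d), and we are done. Two cases remain. In each we define families $\Y_t$ of pairs $(S,T)$ and numbers $c_t$, and we put $Z(t)=c_1+\dots+c_t$.

\emph{Case A: some new upper vertex has $\xi=-1$.} Then $T_1=T_2=R$. Let $w_1>w_2>\cdots$ be the new upper vertices, and put $c_t=-a_{w_t}$. Let $\Y_t$ consist of the pairs $(S,R)$ such that the new upper vertices outside $S$ are $w_1,\dots,w_t$. By \eqref{eq: two}, the minimum of $\Theta$ on $\Y_t$ is $G-Z(t)$. It is attained when $S$ contains all old upper vertices.

\emph{Case B: some vertex of $R$ has $\xi=1$.} Then $S_1$ contains all new upper vertices. Let $v_1<v_2<\cdots$ be the vertices of $R$, let $y_t=d'_{v_t}$, and put
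\[c_t=|\{x\in[p']:x\text{ is old and }b_x<t\}|-(p'-y_t).\]
Let $\Y_t$ consist of the pairs $(S,R\setminus\{v_1,\dots,v_t\})$ such that $S$ contains all new upper vertices. For such a pair \eqref{eq: two} has the value $G+\sum_{x\in[p']\setminus S}(b_x-t)+\sum_{s\leq t}(p'-y_s)$. The minimum of $\Theta$ on $\Y_t$ is again $G-Z(t)$. It is attained when $S$ omits exactly the old upper vertices with $b_x<t$.

In both cases the minimum is attained with $S$ sorted, so $Z(t)\leq G$ for all $t$. In both cases $(S_l,T_l)\in\Y_{t_l}$ for some $t_1\geq t_2\geq1$, and $\Gamma\geq2\binom{t_2}{2}+t_2(t_1-t_2)=t_2(t_1-1)$. By \eqref{eq: levels} it suffices to prove that
\begin{equation}\label{eq: goal}
Z(t_1)+Z(t_2)\leq G+t_2(t_1-1)\qquad\text{whenever }t_1\geq t_2\geq1.
\end{equation}

\medskip
\textsc{Step 3:} \emph{Passing the last zero of $g$.} Let $y^*$ be the last position with $g_{y^*}=0$. Put $S^*=[y^*]$ and $T^*=\{v\in R:d'_v\leq y^*\}$, so that $\Theta(S^*,T^*)=0$. Let $t^*$ be the number of indices $t$ with $w_t>y^*$ in Case A, or with $y_t>y^*$ in Case B.

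Let $t\geq t^*$, and let $(S,T)$ be the minimizer on $\Y_t$ described above. Then $(S\cup S^*,T\cup T^*)\in\Y_{t^*}$, and $S\cap S^*$ is sorted. Submodularity gives $G-Z(t)\geq G-Z(t^*)$, that is, $Z(t)\leq Z(t^*)$. This proves \eqref{eq: goal} if $t^*=0$. Otherwise it allows us to replace each $t_l$ by $\min\{t_l,t^*\}$, so we assume $t_1\leq t^*$.

\medskip
\textsc{Step 4:} \emph{Proving \eqref{eq: goal}.} If $c_t<t_1$ for all $t\leq t_1$, then $Z(t_2)\leq t_2(t_1-1)$, and \eqref{eq: goal} follows from $Z(t_1)\leq G$. Otherwise let $t\leq t_1$ be largest with $c_t\geq t_1$. We will find $m$ such that
\begin{equation}\label{eq: m}
m\geq t_1,\qquad c_s\leq m\ \text{ for all }s\leq t,\qquad G\geq2m^3.
\end{equation}
By the choice of $t$ we then have $c_s\leq m$ for all $s\leq t_1$. Hence $Z(t_1)+Z(t_2)\leq2m^2\leq G$, as required.

In Case A let $w_t$ lie in the $i$th cell, and let $m=\max\{\Delta_i,\dots,\Delta_p\}$. Then $m\geq e_i=c_t+b_{w_t}\geq t_1+b_{w_t}$. For $s\leq t$ the vertex $w_s$ lies in a cell with index $k\geq i$, so $c_s\leq e_k\leq m$. Apply Lemma~\ref{lem: descent} with $y=\sigma(i)$ and $z=p'$. Its hypotheses hold because $\sigma(i)\geq w_t>y^*$, fewer than $t$ new upper vertices follow $w_t$, and $b_{w_t}\leq m$. This gives \eqref{eq: m}.

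In Case B, consider any $s\leq t$, and let $y_s\in I_k$. An old vertex $x\leq y_s$ with $b_x<s$ has $N_x\geq s$, and so $r_x>0$. As $b$ is nonincreasing, these vertices form a final segment of $f(1),\dots,f(k)$. By Observation~\ref{obs: facts}(b) there are at most $\Delta_k$ of them. Writing $\nu_s$ for their number and $\mu_s$ for the number of new vertices in $(y_s,p']$, we have
\[c_s\leq\nu_s-\mu_s\leq\Delta_k-\mu_s.\]
Now let $y_t\in I_i$ and $m=\max\{\Delta_i,\dots,\Delta_p\}$. Since $y_s\geq y_t$ for $s\leq t$, we get $c_s\leq m$ for these $s$. From $c_t\geq t_1$ we get $t_1\leq m$, $\mu_t\leq m$, and $\nu_t\geq1$. The last inequality shows that $b_{f(i)}<t\leq m$ and $r_{f(i)}>0$. Hence $e_i>0$ and $g_{\sigma(i)}=g_{f(i)}>0$. For $k>i$ we have $\sigma(k)>y_t>y^*$, so $g_{\sigma(k)}>0$ as well. Lemma~\ref{lem: descent} with $y=y_t$ and $z=p'$ now gives \eqref{eq: m}.
\end{proof}

\section{Labelled degree sequences}\label{sec: four}

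We now show that patterns occur in every infinite list of degree sequences. We first recall the facts on quasi-orders that we need.

A quasi-order $L$ is a \emph{well-quasi-order} (wqo) if every infinite list $\ell_1,\ell_2,\dots$ in $L$ has $i<j$ with $\ell_i\leq\ell_j$. For infinite $A\subseteq\mathbb{N}$, let $[A]^\omega$ be the set of infinite subsets of $A$. For such a subset $B$, let $B_*=B\setminus\{\min B\}$. An \emph{array} is a map $F:[A]^\omega\to L$ such that each value $F(B)$ is determined by a finite initial segment of $B$. It is \emph{bad} if $F(B)\not\leq F(B_*)$ for all $B$. If there is no bad array, then $L$ is a \emph{better-quasi-order} (bqo).

\begin{thm}[Higman~\cite{Higman}, Nash-Williams~\cite{NW1,NW2}; see also~\cite{Simpson}]\label{thm: bqo}\mbox{}
\begin{enumerate}
\item[\textup{(a)}] Every bqo is a wqo. Finite quasi-orders and $(\mathbb{N},\leq)$ are bqos.
\item[\textup{(b)}] Both properties are preserved by finite disjoint unions, finite products, and passing to finite lists, where one list is below another if it is termwise below a sublist of it.
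\item[\textup{(c)}] The downward closed subsets of a bqo form a bqo under inclusion.
\item[\textup{(d)}] An array with finitely many values is constant on $[A']^\omega$ for some infinite $A'\subseteq A$.
\item[\textup{(e)}] Let $<'$ be a well-founded strict order contained in $\leq$. If $L$ is not a bqo, then there is a bad array $F$ on some $[A]^\omega$ such that no bad array $F'$ on a set $[A']^\omega$ with $A'\subseteq A$ has $F'(B)<'F(B)$ for all $B\in[A']^\omega$.
\end{enumerate}
\end{thm}

A finite \emph{binary tree} over $L$ is either empty or consists of a root with a label in $L$, a left subtree, and a right subtree. An \emph{embedding} of one tree in another is an injection $\sigma$ of nodes such that, for each node $k$, the label of $k$ is at most that of $\sigma(k)$, and the left and right subtrees of $k$ are sent into the left and right subtrees of $\sigma(k)$, respectively. Part (a) of the next lemma is standard; its wqo form is due to Higman~\cite{Higman} and Kruskal~\cite{Kruskal}.

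\begin{lem}\label{lem: trees}\mbox{}
\begin{enumerate}
\item[\textup{(a)}] If $L$ is a wqo or a bqo, then so are the binary trees over $L$ under embedding.
\item[\textup{(b)}] Write $i\preceq j$ if $i=j$ or $j\geq6i^3$. The nonnegative integers form a bqo under $\preceq$.
\end{enumerate}
\end{lem}
\begin{proof}
(a): Suppose $L$ is a bqo and the trees are not. Choose $F$ as in Theorem~\ref{thm: bqo}(e), where $<'$ is the proper subtree relation. No $F(B)$ is empty. Since $F(B)\not\leq F(B_*)$, the comparison fails for the root labels, for the left subtrees, or for the right subtrees. By Theorem~\ref{thm: bqo}(d) we may assume that the same one fails for all $B$. This contradicts either the hypothesis on $L$ or the choice of $F$. For wqos the same argument applies to a minimal bad list.

(b): Put $t_0=0$, $t_1=1$, and $t_{j+1}=6t_j^3$ for $j\geq1$. If $F$ is bad, then $F(B)\neq F(B_*)$ for all $B$. By Theorem~\ref{thm: bqo}(d) and well-foundedness, we may assume that always $F(B)<F(B_*)$, and that the index $j$ with $F(B)\in[t_j,t_{j+1})$ has constant parity. Numbers whose indices differ by at least $2$ are comparable under $\preceq$. Hence $F(B),F(B_*),F(B_{**}),\dots$ increase strictly within one finite interval, which is impossible.
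\end{proof}

An \emph{$L$-labelled sequence} is a pair $(d,\lambda)$, where $d$ is graphic and $\lambda:[n]\to L$. Write $(d,\lambda)\leq(d',\lambda')$ if there is an injection $\varphi$, with $\lambda(v)\leq\lambda'(\varphi(v))$ for all $v$, that embeds some realization of $d$ as an induced subgraph of some realization of $d'$. Replacing an induced subgraph by another with the same degrees changes no degree. Hence $\varphi$ then works for every realization of $d$, and the relation is transitive.

\begin{thm}\label{thm: labelled}
If $L$ is a wqo, then the $L$-labelled sequences form a wqo. If $L$ is a bqo, then they form a bqo. In particular, Rao's order is a bqo.
\end{thm}

Condition (P1) is a gap condition of the kind studied by K\v{r}\'{\i}\v{z}~\cite{Kriz}. We obtain it by the familiar device of splitting a list at its least entry, which produces the Cartesian tree of Vuillemin~\cite{Vuillemin}.

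\begin{proof}
We build a binary tree $\tau(d,\lambda)$ whose nodes are the positions of $d$. The root is the first position at which $\Delta_k$ is least. The left and right subtrees are built in the same way from the earlier and the later positions. Thus a node $k$ and its descendants form an interval, on which $\Delta$ is least at $k$. Of two consecutive positions one is an ancestor of the other; $k-1$ is an ancestor of $k$ if $e_k\geq0$, and $k$ is an ancestor of $k-1$ if $e_k<0$.

Order $\mathbb{Z}$ by placing $e$ below $e'$ when $0<e\leq e'$, or $e'\leq e<0$, or $e=e'=0$. Let $M$ be the disjoint union of $\mathbb{Z}\times L$ and a single point $\diamond$. The label of node $k$ has five entries:
\begin{itemize}
\item $\Delta_k$, ordered by $\preceq$;
\item $\gamma_k$, ordered as usual;
\item the list of labels of the lower vertices of degree $k$;
\item the element $(e_k,\lambda(k))$ of $M$, or $\diamond$ if $k=0$;
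\item the element $(e_{k+1},\lambda(k+1))$ of $M$, or $\diamond$ if $k=p$.
\end{itemize}
By Theorem~\ref{thm: bqo} and Lemma~\ref{lem: trees}, these trees form a wqo if $L$ does, and a bqo if $L$ does. It suffices to show that an embedding $\sigma$ of $\tau(d,\lambda)$ in $\tau(d',\lambda')$ forces $(d,\lambda)\leq(d',\lambda')$.

We claim that $d$ is a pattern of $d'$ by way of $\sigma$. The map $\sigma$ is increasing because it respects left and right subtrees. The entries $\diamond$ force $\sigma(0)=0$ and $\sigma(p)=p'$. The second and third entries give (P2). For $k\in[p]$, use the fourth entry of node $k$ if $e_k\geq0$, and the fifth entry of node $k-1$ if $e_k<0$. This gives (P3), and also $\lambda(k)\leq\lambda'(f(k))$.

For (P1), let $y\in I_k$. If $y>\sigma(k)$, then $e_{k+1}\geq0$, so $\sigma(k+1)$ is a descendant of $\sigma(k)$, and $y$ lies between them. If $y<\sigma(k)$, then $e_k<0$, so $\sigma(k-1)$ is a descendant of $\sigma(k)$, and $y$ lies between them. In either case $y$ is a descendant of $\sigma(k)$, and so $\Delta'_y\geq\Delta'_{\sigma(k)}$. Since $\Delta_k\preceq\Delta'_{\sigma(k)}$, condition (P1) follows.

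Finally, the third entries allow us to choose the injection of Theorem~\ref{thm: extension} so that it respects the labels of the lower vertices too. That theorem gives $(d,\lambda)\leq(d',\lambda')$.
\end{proof}

Hereditary degree-determined classes correspond to downward closed sets in Rao's order, so Theorem~\ref{thm: bqo}(c) yields the following.

\begin{cor}\label{cor: classes}
The hereditary degree-determined classes form a bqo under inclusion. In particular, every infinite list $\C_1,\C_2,\dots$ of them has $i<j$ with $\C_i\subseteq\C_j$.
\end{cor}

\section{Degree sequences of hereditary classes}\label{sec: five}

We return to the question of Section~\ref{sec: one}. If $\C$ is degree-determined, then the forcibly $\C$ sequences are just the degree sequences of the graphs in $\C$. Running times count operations on integers with $O(\log n)$ bits.

\begin{thm}\label{thm: patterns}
Let $\C$ be any hereditary class of graphs.
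\begin{enumerate}
\item[\textup{(a)}] There is a finite set of graphic sequences such that a graphic sequence $d$ is forcibly $\C$ if and only if no member of the set is a pattern of $d$.
\item[\textup{(b)}] There are a constant $C$ and a finite automaton that decides whether a graphic sequence $d$ is forcibly $\C$ by reading $(\Delta_k,e_k,\gamma_k,\delta_k)$ for $k=0,\dots,p$, with all entries truncated to $[-C,C]$.
\item[\textup{(c)}] Whether a graphic sequence of length $n$ is forcibly $\C$ can be decided in time $O(n)$.
\end{enumerate}
\end{thm}
\begin{proof}
(a): Let $U$ be the set of graphic sequences that are not forcibly $\C$. It is closed upward in Rao's order. Form the trees $\tau(d)$ for $d\in U$, with $L$ a single point. They form a wqo, so there is a finite $U_0\subseteq U$ such that for each $d\in U$ the tree of some member of $U_0$ embeds in $\tau(d)$. By the proof of Theorem~\ref{thm: labelled}, that member is a pattern of $d$. Conversely, a sequence with a pattern in $U_0$ belongs to $U$ by Theorem~\ref{thm: extension}.

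(b): For a fixed pattern, each condition in Definition~\ref{defn: pattern} compares an entry with a constant. A nondeterministic finite automaton can guess $\sigma$ as it reads and check these conditions. Regular languages are closed under finite unions and complements.

(c): Sort the terms by counting, which gives $p$ and all $\gamma_k$ and $\delta_k$. Obtain the $e_k$ from \eqref{eq: excess} and the $\Delta_k$ as their partial sums. Then run the automaton.
\end{proof}

The proof does not compute $U_0$ from a description of $\C$. When forbidden induced subgraphs are given, however, an algorithm can be constructed.

\begin{thm}\label{thm: effective}
There are a computable function $\kappa$ and an algorithm that, given a graph $H$ with $h$ vertices and a graphic sequence $d$ of length $n$, decides in time $\kappa(h)\,n$ whether some realization of $d$ induces $H$.
\end{thm}
\begin{proof}
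Let $P$ and $Q$ be the sets of upper and lower vertices of $d$. Write $D(S,T)$ for $D_d(\xi)$ when $\xi$ is $1$ on $S$, $-1$ on $T$, and $0$ elsewhere. Then
\[D(S,T)=|S|(n-1-|T|)-d(S)+d(T)\geq0.\]
Place $H$ on a set $X\subseteq[n]$. By Lemma~\ref{lem: criterion}, the placement extends to a realization unless some disjoint $S,T$ have $D(S,T)$ less than the corresponding value for $H$. That value is a sum of $\binom h2$ terms of the form $(\xi_u+\xi_v)^\pm$, so it is at most $h(h-1)$.

For disjoint $S,T$ put $A=S\cap P$, $B=T\cap Q$, $k=|A|$, $s=|S\cap Q|$, and $t=|T\cap P|$. Call the pair \emph{tame} if $s,t\leq2h$ and $|A\setminus[k]|\leq h$. We claim that if there is a violating pair, then there is a tame one.

After rearranging $\xi$ off $X$, we may assume that $S\setminus X$ is an initial segment and $T\setminus X$ a final segment of $[n]\setminus X$. Then each of $S$ and $A$ has at most $h$ elements outside the initial segment of $[n]$ of its own size, and likewise for $T$ and final segments. Suppose $|S|=p+j$ with $j\geq1$. Replacing $S$ and $T$ by those segments does not increase $D$. Deleting the $j$ lower vertices from $S$ then reduces $D$ by at least $j-1$ each. Hence $j(j-1)<h(h-1)$, and $j<h$. Similarly, $|T|=|Q|+j$ with $j\geq1$ forces $j^2<h(h-1)$. Thus $s,t\leq2h$, and the claim holds.

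Using $\Delta_k=k(n-1)-d([k])-\sum_{v\in Q}(k-d_v)^+$ and $d_x-p=\gamma_x+\dots+\gamma_p$ for $x\in P$, we may expand $D$ into nonnegative terms:
\begin{align*}
D(S,T)+s(t+1)={}&\Delta_k+\sum_{y\in P}\gamma_y\min\bigl\{|[y]\setminus A|,|A\setminus[y]|\bigr\}\\
&+\sum_{v\in B}(d_v-k)^++\sum_{v\in Q\setminus B}(k-d_v)^+\\
&+\sum_{v\in S\cap Q}\bigl(p-d_v+|Q\setminus B|\bigr)\\
&+\sum_{x\in T\cap P}\bigl(\gamma_x+\dots+\gamma_p+|P\setminus A|\bigr).
\end{align*}
For a tame violating pair the left side is less than $C=6h^2$.

Form a word of length $n$ by listing the upper vertices in order and inserting each lower vertex $v$ after exactly $d_v$ of them. Mark each upper vertex $y$ with $(\min\{\Delta_y,C\},\min\{\gamma_y,C\})$, and mark the lower vertices with a blank. For each $c<h(h-1)$, the statement ``$(S,T)$ is tame and $D(S,T)=c$'' is a first-order property of this word with set parameters $S$ and $T$. Indeed, $k$ is determined by $|[k]\setminus A|=|A\setminus[k]|\leq h$. For lower $v$, the numbers $|d_v-k|$ and $p-d_v$ count the upper vertices in an interval of the word. A sum of nonnegative integers that is less than $C$ has fewer than $C$ nonzero terms, and these can be named by quantifiers.

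Quantifying over the placement of $H$ and over $S$ and $T$ gives a monadic second-order sentence, computable from $H$, that holds in the word exactly when some realization of $d$ induces $H$. By the theorem of B\"uchi, Elgot, and Trakhtenbrot (see~\cite{Buchi}), such a sentence can be effectively converted into an equivalent finite automaton. The word is computed in time $O(n)$ as before.
\end{proof}

The classes of Section~\ref{sec: one} illustrate these results. A graph is threshold exactly when every $\Delta_k$ is zero, and it is split exactly when $\Delta_p=0$. Barrus's characterization of the hereditary unigraphs constrains the sequence between consecutive zeros of $\Delta$ and after the last one. By Theorem~\ref{thm: patterns}, every hereditary degree-determined class has a comparable description, once we record the small differences as well as the zero ones. The same holds for the forcibly perfect sequences, the forcibly $k$-colorable sequences for each fixed $k$, and the sequences forcing any other hereditary property, however hard that property may be to test on a single graph.

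\end{document}
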